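\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}
\newcommand{\eqdef}{:=}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\eps}{\varepsilon}
\newcommand{\Camb}{\mathsf{C}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\lext}{\leftarrow}
\newcommand{\rext}{\rightarrow}

\title{Decorated arcs and the identities of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

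\begin{document}

\begin{abstract}
The lattice identities satisfied by the weak order on permutations form a nontrivial and decidable theory.
Using decorated arcs, we prove that this theory has no finite basis, and not even a basis in finitely many variables.
We also show that the weak orders of all finite Coxeter groups share a nontrivial identity, and we determine the classes of finite Coxeter groups whose identities have a finite basis.
\end{abstract}

\maketitle

\section{Introduction}

A lattice identity is an inequality between two terms in~$\meet$ and~$\join$, required to hold for all values of the variables.
A basis for the identities of a class of lattices is a set of such identities from which all the others follow.
By a theorem of R.~McKenzie~\cite{McKenzie}, the identities of a single finite lattice always have a finite basis.
This paper deals with an infinite family of finite lattices, the weak orders on the symmetric groups, and with their analogues for the other finite Coxeter groups.

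The study of these identities grew out of the problem of describing the sublattices of the Tamari lattices and of the weak order.
W.~Geyer~\cite{Geyer} conjectured that every finite bounded homomorphic image of a free lattice embeds in a Tamari lattice.
L.~Santocanale and F.~Wehrung~\cite{SW13} disproved this by finding nontrivial identities of the Tamari lattices.
These identities fail in the weak order, which has all the Cambrian lattices of N.~Reading~\cite{Reading-Cambrian} as quotients.
In~\cite{SW18}, the same authors proved that the weak orders on permutations do share a nontrivial identity, and that their equational theory is decidable.
They left open whether this theory has a finite basis.
Their results carry over to type~$B$ by folding, but to our knowledge no nontrivial identity was known to hold in all weak orders of type~$D$.
We settle both questions.

\begin{theorem}
\label{thm:main}
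For any integer~$k \ge 1$, there is a finite lattice~$L$ such that
\begin{enumerate}[(i)]
\item every sublattice of~$L$ generated by $k$ elements embeds in the weak order of a symmetric group,
\item $L$ violates an identity which holds in the weak order of every finite Coxeter group.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:dichotomy}
The identities common to the weak orders of a class of finite Coxeter groups have a finite basis if and only if the irreducible components of these groups have bounded rank.
If these ranks are unbounded, there is no basis in finitely many variables.
\end{theorem}

Our approach loosely resembles V.~Pilaud's construction of Hopf algebras on decorated noncrossing arc diagrams~\cite{Pilaud}.
Instead of fixing one quotient of the weak order, he records the quotient in a decoration, and lets this decoration vary when points are selected or diagrams are concatenated.
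To reach all quotients, he also extends arcs to new points on both sides and juxtaposes them.
We need none of the theorems of~\cite{Pilaud}, but we borrow its vocabulary for operations that we apply in two directions:
\begin{enumerate}[(i)]
\item Selection produces identities.
We bury an obstruction for Tamari lattices deep inside a long arc, in such a way that the points selected by this obstruction all carry the same sign.
\item Extension and concatenation produce lattices which violate these identities.
The long arc is linked to the obstruction by a chain of extensions, and an additional decoration ensures that this chain breaks in every sublattice with few generators.
\end{enumerate}
The model for Cambrian lattices, the method of labeled subdivisions and the obstruction for Tamari lattices are taken from~\cite{SW13}.
Our extensions are instances of A.~Day's doubling construction~\cite{Day}.
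We do not decide whether the identities of the Tamari lattices alone have a finite basis.

Section~\ref{sec:arcs} recalls the description of Cambrian lattices by signed arcs.
We establish our identities in Section~\ref{sec:identities} and build the lattice~$L$ in Section~\ref{sec:lattices}.
Theorems~\ref{thm:main} and~\ref{thm:dichotomy} are derived in Section~\ref{sec:applications}.

\section{Lattice quotients of the weak order and signed arcs}
\label{sec:arcs}

The material of this section is known, see~\cite{Reading-Cambrian, Reading-arcs, SW13}.
We include the short proofs to fix our conventions.

\subsection{Signed arcs}

A \defn{signature}~$\eps$ decorates each point~$i$ of a finite interval of integers with a sign~$\eps_i \in \{+,-\}$.
An \defn{arc} is a pair~$(i,j)$ of points with~$i < j$, and an \defn{edge} is an arc~$(i,i+1)$.
One can draw an arc as a curve which passes above the positive points and below the negative ones, as in~\cite{Reading-arcs}.
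A \defn{subarc} of~$(i,j)$ is an arc~$(k,\ell)$ with~$i \le k < \ell \le j$.
It is
\begin{itemize}
\item a \defn{head} of~$(i,j)$ if ($k = i$ or~$\eps_k = -$) and ($\ell = j$ or~$\eps_\ell = +$),
\item a \defn{tail} of~$(i,j)$ if ($k = i$ or~$\eps_k = +$) and ($\ell = j$ or~$\eps_\ell = -$),
\end{itemize}
and it is \defn{proper} if it differs from~$(i,j)$.
Heads of heads are heads, and tails of tails are tails.
Removing a proper tail from an arc leaves one or two proper heads, and conversely.
Negating all signs exchanges heads and tails.
The \defn{mirror symmetry}, which reverses the interval and negates all signs, preserves heads and tails.

A \defn{subdivision} of~$(i,j)$ is a sequence~$i = k_0 < \dots < k_r = j$.
Its \defn{pieces} are the arcs~$(k_{s-1}, k_s)$, and~$(i,j)$ is their \defn{juxtaposition}.
Some piece is always a tail of~$(i,j)$, namely the first one which ends at~$j$ or at a negative point.
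Similarly, some piece is a head.
We write~$\langle X \rangle$ for the set of all juxtapositions of one or more arcs of a set~$X$.

\subsection{Cambrian lattices}

The \defn{Cambrian lattice}~$\Camb(\eps)$ consists of the sets of arcs closed under heads and juxtaposition, ordered by inclusion.
When all signs are positive, it is the \defn{Tamari lattice}.

A head of a juxtaposition is a juxtaposition of heads of pieces.
Hence~$\langle X \rangle \in \Camb(\eps)$ whenever~$X$ is closed under heads, and
\[
x \meet y = x \cap y \qquad\text{and}\qquad x \join y = \langle x \cup y \rangle.
\]
In particular, an edge belongs to~$x \join y$ if and only if it belongs to~$x$ or to~$y$, and the restriction to a subinterval is a lattice morphism.

\begin{theorem}[\cite{SW13}]
\label{thm:SW}
The weak order of any symmetric group embeds in a product of Cambrian lattices.
Conversely, any Cambrian lattice embeds in the weak order of a symmetric group.
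\end{theorem}

Using parabolic subgroups, it follows that any finite product of Cambrian lattices embeds in the weak order of a symmetric group.

\subsection{Orthogonal sets}

For~$x \in \Camb(\eps)$, let~$x^\perp$ be the set of arcs with no tail in~$x$.
It is disjoint from~$x$ and closed under tails.

\begin{lemma}
\label{lem:perp}
Let~$x,y \in \Camb(\eps)$.
\begin{enumerate}[(i)]
\item An arc belongs to~$x$ if and only if it has no head in~$x^\perp$.
\item The map~$x \mapsto x^\perp$ is an anti-isomorphism from~$\Camb(\eps)$ to~$\Camb(-\eps)$.
Thus~$(x \join y)^\perp = x^\perp \cap y^\perp$ and~$(x \meet y)^\perp = \langle x^\perp \cup y^\perp \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc of~$x$ has all its heads in~$x$, hence none in~$x^\perp$.
If~$\gamma \notin x$, let~$\delta$ be a shortest head of~$\gamma$ outside~$x$.
A tail of~$\delta$ lying in~$x$ would be proper, and its juxtaposition with proper heads of~$\delta$ would give~$\delta \in x$.
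So~$\delta \in x^\perp$, which proves~(i).

Assume that~$(i,j), (j,k) \in x^\perp$ and that a tail~$(u,v)$ of~$(i,k)$ lies in~$x$.
Then~$u < j < v$.
If~$\eps_j = +$, then~$(u,j)$ is a tail of~$(i,j)$ lying in~$x$.
If~$\eps_j = -$, then~$(j,v)$ is a tail of~$(j,k)$ lying in~$x$.
Both are impossible, so~$x^\perp \in \Camb(-\eps)$.
By~(i) applied to~$\eps$ and~$-\eps$, the order-reversing maps~$x \mapsto x^\perp$ on~$\Camb(\eps)$ and on~$\Camb(-\eps)$ are inverse to each other.
\end{proof}

\section{Identities of the weak order}
\label{sec:identities}

\subsection{Scores and selection}

The following notion and the next lemma are variants of the scores of~\cite{SW13} and of the proof given there that the lattice~$\mathsf{B}(2,2)$ violates an identity of the Tamari lattices.

\begin{definition}
A \defn{score} on an arc consists of four subdivisions~$F_1, F_2, T_3, T_4$ of this arc, with labeled pieces, such that
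\begin{enumerate}[(i)]
\item the labels of~$F_c$ belong to~$\{c,3,4\}$ and the labels of~$T_c$ belong to~$\{1,2,c\}$,
\item if a head of a piece of~$T_3$ or~$T_4$ is a tail of a piece of~$F_1$ or~$F_2$, then these two pieces have the same label.
\end{enumerate}
Its \defn{selection} is the signature restricted to the endpoints of its pieces.
\end{definition}

\begin{lemma}
\label{lem:score}
The selection of a score is never constant.
\end{lemma}

\begin{proof}
By the mirror symmetry, assume that all selected points are positive.
Say that a piece~$(k',\ell')$ of~$F_1$ or~$F_2$ \defn{tests} a piece~$(k,\ell)$ of~$T_3$ or~$T_4$ if~$k' \le k < \ell' \le \ell$.
Then~$(k,\ell')$ is a head of~$(k,\ell)$ and a tail of~$(k',\ell')$, so the two pieces have the same label.
Call a piece \defn{pinned} if it is tested both by a piece of~$F_1$ and by a piece of~$F_2$.
Its label is then~$3$ or~$4$.

The last piece of~$T_3$ is pinned.
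Choose a pinned piece whose left endpoint~$k$ is minimal.
By symmetry, assume that it belongs to~$T_3$, so that its label is~$3$.
Let~$(k_1,\ell_1)$ and~$(k_2,\ell_2)$ be the pieces of~$F_1$ and~$F_2$ which test it, and assume by symmetry that~$k_1 \le k_2$.
Let~$(z,z')$ be the piece of~$T_4$ containing the edge~$(\ell_1-1, \ell_1)$.
Its label is not~$3$, so it is not tested by~$(k_1,\ell_1)$.
Therefore
\[
z < k_1 \le k_2 \le k < \ell_1 \le z'.
\]
For~$c \in \{1,2\}$, the piece of~$F_c$ containing the edge~$(z,z+1)$ ends at or before~$k_c$, and thus tests~$(z,z')$.
So~$(z,z')$ is pinned, contradicting the choice of~$k$.
\end{proof}

Scores do exist for nonconstant signatures.
Given four lattice elements~$y_1, \dots, y_4$, we denote by~$\hat y_c$ the join of the three elements other than~$y_c$.

\begin{example}
\label{exm:score}
Consider the signature on~$[0,6]$ whose only negative points are~$1$ and~$3$, and write~$ij$ for the arc~$(i,j)$.
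The four sets
\[
y_1 = \{02, 04, 12, 13, 14, 34\}, \qquad y_2 = \{34, 35, 36, 45\}, \qquad y_3 = \{01\}, \qquad y_4 = \{56\}
\]
are closed under heads and juxtaposition.
The subdivisions~$(01, 13, 36)$ and~$(04, 45, 56)$ show that
\[
06 \in \hat y_3 \meet \hat y_4.
\]
The tails of~$03$ are~$01, 03, 23$, those of~$26$ are~$23, 26, 46, 56$, and those of~$35$ are~$35, 45$.
Hence~$12 \in \hat y_1^\perp$ and~$35 \in \hat y_2^\perp$, while~$01, 03 \in \hat y_3^\perp$ and~$26, 56 \in \hat y_4^\perp$.
By Lemma~\ref{lem:perp}, the subdivisions~$(01, 12, 26)$ and~$(03, 35, 56)$ show that
\[
06 \in \big( (\hat y_1 \meet \hat y_3 \meet \hat y_4) \join (\hat y_2 \meet \hat y_3 \meet \hat y_4) \big)^\perp.
\]
\end{example}

\subsection{Symmetric groups}

Fix~$n \ge 1$ and variables~$y_1, \dots, y_4$, $\alpha_1, \dots, \alpha_n$ and~$\pi_1, \dots, \pi_n$.
For~$j \in [n]$ and~$c \in [4]$, we define successively the terms
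\begin{align*}
p_0 & \eqdef \pi_0 \eqdef \hat y_3 \meet \hat y_4, & p_j & \eqdef \pi_j \meet (\alpha_j \join p_{j-1}), \\
P & \eqdef p_n, & z_c & \eqdef \hat y_c \join P, \\
q_0 & \eqdef (z_1 \meet z_3 \meet z_4) \join (z_2 \meet z_3 \meet z_4), & q_j & \eqdef \alpha_j \join (\pi_{j-1} \meet q_{j-1}),
\end{align*}
and finally~$Q \eqdef q_n \join y_1 \join y_2 \join y_3 \join y_4$.

\begin{proposition}
\label{prop:typeA}
The identity~$P \le Q$ holds in the weak order of every symmetric group.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:SW}, it suffices to consider a Cambrian lattice~$\Camb(\eps)$.
Assume that~$P \not\le Q$ for some values of the variables.
By Lemma~\ref{lem:perp}\,(i), an arc of~$P$ outside~$Q$ has a head~$W \in P \cap Q^\perp$.

We first show by decreasing induction on~$j$ that~$W$ has a subarc in~$p_j \cap q_j^\perp$.
For~$j = n$, take~$W$ itself.
Let~$\gamma \in p_j \cap q_j^\perp$ with~$j \ge 1$.
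As~$\gamma \in \alpha_j \join p_{j-1}$ and~$\gamma \in \alpha_j^\perp$, Lemma~\ref{lem:perp}\,(ii) gives~$\gamma \notin p_{j-1}^\perp$.
So~$\gamma$ has a tail~$\delta \in p_{j-1} \cap q_j^\perp$.
Since~$\delta \in \pi_{j-1}$ and~$\delta \in (\pi_{j-1} \meet q_{j-1})^\perp$, we have~$\delta \notin q_{j-1}$.
By Lemma~\ref{lem:perp}\,(i), some head of~$\delta$ lies in~$p_{j-1} \cap q_{j-1}^\perp$.

We obtain a subarc~$(u,v)$ of~$W$ in~$p_0 \cap q_0^\perp$.
As~$(u,v) \in p_0$, it has subdivisions~$T_3$ and~$T_4$, labeled in~$\{1,2,3\}$ and~$\{1,2,4\}$, whose pieces labeled~$c$ lie in~$y_c$.
As~$(u,v) \in q_0^\perp$, it has subdivisions~$F_1$ and~$F_2$, labeled in~$\{1,3,4\}$ and~$\{2,3,4\}$, whose pieces labeled~$c$ lie in~$z_c^\perp$.
They form a score because~$y_c \le z_{c'}$ for~$c \ne c'$.
Moreover:
\begin{itemize}
\item no piece of~$T_3$ or~$T_4$ is a tail of~$W$, since these pieces lie in~$Q$ while~$W \in Q^\perp$,
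\item no piece of~$F_1$ or~$F_2$ is a head of~$W$, since these pieces lie in~$P^\perp$ while~$W \in P$.
\end{itemize}
Every subdivision of~$(u,v)$ contains a head and a tail of~$(u,v)$.
Hence~$(u,v)$ is neither a tail nor a head of~$W$.
This means that~$u$ and~$v$ are not endpoints of~$W$, and that~$\eps_u = \eps_v$.
By the mirror symmetry, assume that both are positive.

A piece of~$T_3$ or~$T_4$ with a positive left endpoint has a positive right endpoint, as it is not a tail of~$W$.
A piece of~$F_1$ or~$F_2$ with a positive right endpoint has a positive left endpoint, as it is not a head of~$W$.
Propagating the signs from~$u$ along~$T_3$ and~$T_4$, and from~$v$ along~$F_1$ and~$F_2$, we see that the selection of our score is constant.
This contradicts Lemma~\ref{lem:score}.
\end{proof}

\subsection{The other infinite families}

Let~$P', Q'$ and~$P'', Q''$ be two copies of~$P, Q$ in disjoint sets of variables.
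With three new variables~$u,v,w$ and with~$\bar v \eqdef v \join Q' \join P''$, we consider the identity
\begin{equation}
\label{eq:identity}
w \meet (u \join P'') \meet (\bar v \join P') \; \le \; u \join Q'' \join (\bar v \meet w).
\end{equation}
A violation of~\eqref{eq:identity} contains two disjoint violations of~$P \le Q$, and we will see that type~$D$ has room for only one.

To make this precise, we use the preprojective algebra~$\Pi$ of a simply laced Dynkin diagram over an algebraically closed field.
All modules are finite dimensional.
A \defn{torsion class}~$x$ is a class of modules closed under quotients and extensions, and~$x^\perp$ denotes the class of modules with no nonzero submodule in~$x$.
Each module~$B$ has a largest submodule~$t_x B$ in~$x$, and~$B/t_x B \in x^\perp$.
The join~$x \join y$ consists of the modules filtered by modules of~$x \cup y$, and~$(x \join y)^\perp = x^\perp \cap y^\perp$.
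A \defn{brick} is a nonzero module whose nonzero endomorphisms are invertible.

\begin{theorem}[\cite{Mizuno, IRRT, CrawleyBoevey}]
\label{thm:preprojective}
The torsion classes of~$\Pi$ form a lattice isomorphic to the weak order of the Weyl group of the diagram.
The dimension vector of any brick is a positive root.
\end{theorem}

The second assertion follows from the formula~$(\dim B, \dim B) = 2 \dim \operatorname{End}(B) - \dim \operatorname{Ext}^1(B,B)$ of~\cite{CrawleyBoevey}, since the nonzero vectors of squared length at most~$2$ in the root lattice are roots.

\begin{proposition}
\label{prop:typeD}
The identity~\eqref{eq:identity} holds in all weak orders of types~$A$, $B$, $D$ and~$I_2$.
\end{proposition}

\begin{proof}
Consider first type~$D$, and let~$s$ be a leaf of the fork of the diagram.
Every root has coefficient at most~$1$ at~$s$.
The modules which vanish at~$s$ are the modules of a preprojective algebra of type~$A$.
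They are closed under submodules, quotients and extensions, so intersecting with them is a morphism between the lattices of torsion classes.
By Proposition~\ref{prop:typeA}, a nonzero module in~$P' \cap Q'^\perp$ or in~$P'' \cap Q''^\perp$ is therefore nonzero at~$s$.

Assume that~\eqref{eq:identity} fails, and call its two sides~$x$ and~$y$.
Then~$x \cap y^\perp$ contains a nonzero module.
Choose one, say~$B$, of minimal dimension.
The image of an endomorphism of~$B$ lies in~$x \cap y^\perp$, so~$B$ is a brick.

As~$B \in (u \join P'') \cap u^\perp$, it has a nonzero submodule~$B'' \in P''$.
We have~$B'' \in Q''^\perp$ since~$Q'' \le y$, and~$B'' \subseteq t_{\bar v} B$ since~$P'' \le \bar v$.
As~$B \in w \cap (\bar v \meet w)^\perp$, we have~$B \notin \bar v$.
Thus~$B / t_{\bar v} B$ is a nonzero module of~$(\bar v \join P') \cap \bar v^\perp$, and has a nonzero submodule~$B' \in P'$.
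We have~$B' \in Q'^\perp$ since~$Q' \le \bar v$.
Hence both~$t_{\bar v} B$ and~$B / t_{\bar v} B$ are nonzero at~$s$.
So~$B$ has dimension at least~$2$ at~$s$, which contradicts Theorem~\ref{thm:preprojective}.

The other types follow.
The weak order of type~$A_r$ is an interval in that of type~$D_{r+1}$.
The weak order of type~$B_r$ is the sublattice of that of type~$A_{2r-1}$ fixed by the diagram automorphism.
The weak order of type~$I_2(r)$ with~$r \ge 3$ is a polygon, and contracting all its side edges but one yields a pentagon.
It is thus a subdirect product of pentagons, and the pentagon is a Tamari lattice.
\end{proof}

\section{Lattices of decorated extended arcs}
\label{sec:lattices}

\subsection{Extension and concatenation}

A \defn{marked lattice} is a finite lattice~$K$ together with a filter~$\Phi$ and an ideal~$I$ which are disjoint.
We say that it is of \defn{Tamari type} if~$K$ embeds in the Tamari lattice of some interval~$[u,v]$ so that
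\[
\Phi = \set{x \in K}{(u,v) \in x} \qquad\text{and}\qquad I = \set{x \in K}{(u,v) \in x^\perp}.
\]
In this case, $x \in I$ if and only if no arc of~$x$ ends at~$v$.

\begin{definition}
Let~$K$ be a marked lattice.
The following sets are ordered componentwise.
\begin{enumerate}[(i)]
\item The \defn{left extension}~$K^\lext$ consists of the pairs~$(x,t) \in K \times \{0,1,2\}$ such that~$t = 1$ implies~$x \in I$.
It is marked by the filter~$\{t = 2\}$ and the ideal~$\{x \in I, \, t \le 1\}$.
\item The \defn{right extension}~$K^\rext$ consists of the pairs~$(x,s) \in K \times \{0,1,2\}$ such that~$s = 1$ implies~$x \in \Phi$.
It is marked by the filter~$\{x \in \Phi, \, s \ge 1\}$ and the ideal~$\{s = 0\}$.
\item The \defn{concatenation}~$K^{(2)}$ consists of the tuples~$(x', x'', e, f, g, h) \in K^2 \times \{0,1\}^4$ such that $h \le f \le e$ and~$g \le e$, and
\[
(e = 1, \, x' \notin I) \Rightarrow f = 1, \qquad (e = 1, \, x'' \notin I) \Rightarrow g = 1, \qquad f = g = 1 \Rightarrow h = 1.
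\]
\end{enumerate}
\end{definition}

The sets~$K^\lext$ and~$K^{(2)}$ are closed under componentwise meets and have a top element, so they are lattices.
A join is computed componentwise, after which one raises~$t$ from~$1$ to~$2$, or raises~$f$, $g$ and then~$h$ from~$0$ to~$1$, when the defining conditions require it.
Dually, joins in~$K^\rext$ are componentwise, and in a meet one lowers~$s$ from~$1$ to~$0$ when required.
All projections to~$K$ are lattice morphisms.

\begin{lemma}
\label{lem:Tamari}
If~$K$ is of Tamari type, then so are~$K^\lext$ and~$K^\rext$, and~$K^{(2)}$ embeds in a Tamari lattice.
\end{lemma}

\begin{proof}
For~$K^\lext$, add the point~$u-1$ to~$[u,v]$.
Send~$(x,0)$ to~$x$.
For~$t \ge 1$, send~$(x,t)$ to the union of~$x$ with the arcs~$(u-1,\ell)$ for~$u \le \ell \le v-2+t$.
This set is closed under heads.
It is closed under juxtaposition because no arc of~$x$ ends at~$v$ when~$t = 1$.
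The map is injective, preserves meets, and gives the required marking.
When a join raises~$t$, its first component contains some arc~$(k,v)$, and the new arc~$(u-1,v)$ is the juxtaposition of~$(u-1,k)$ and~$(k,v)$.
So joins are preserved.

The map~$x \mapsto x^\perp$ followed by the mirror symmetry is an anti-automorphism of the Tamari lattice, which exchanges the roles of~$\Phi$ and~$I$.
The claim for~$K^\rext$ thus follows by duality.

For~$K^{(2)}$, take two copies~$[u',v']$ and~$[u'',v'']$ of~$[u,v]$ with~$u'' = v'+1$, and add the point~$u'-1$.
Send~$(x', x'', e, f, g, h)$ to the union of~$x'$, of~$x''$ and, if~$e = 1$, of the following arcs:
\begin{itemize}
\item the arcs~$(v',\ell)$ for~$u'' \le \ell \le v''-1+g$,
\item their juxtapositions with the arcs of~$x'$ ending at~$v'$,
\item the arcs~$(u'-1,\ell)$ for~$u' \le \ell \le v'-1$ if~$f = 0$, and for~$u' \le \ell \le v''-1+h$ if~$f = 1$.
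\end{itemize}
This set is closed under heads.
Assume that~$e = 1$.
If~$f = 0$, then no arc of the set ends at~$v'$.
If~$g = 0$, then no arc ends at~$v''$ except possibly~$(u'-1,v'')$.
If~$f = g = 1$, then~$h = 1$.
Hence the set is closed under juxtaposition.
The map is injective and preserves meets.
When a join raises~$f$ (resp.~$g$), the arc~$(u'-1,v')$ (resp.~$(v',v'')$) arises by juxtaposition, as for~$K^\lext$.
All other new arcs, including the arc~$(u'-1,v'')$ when~$h$ is raised, arise by juxtaposition at~$v'$.
So joins are preserved.
\end{proof}

\subsection{Decorated sets of arcs}

We now fix~$k \ge 1$ and set~$m \eqdef 4^k+1$ and~$d \eqdef \binom{m}{2}$.
Let~$(\lambda_1, \mu_1), \dots, (\lambda_d, \mu_d)$ be the pairs~$\lambda < \mu$ in~$[m]$, in lexicographic order.
Note that~$\lambda_j \ne \mu_j$ for all~$j$, and that~$\lambda_j \ne \mu_{j-1}$ for~$j \ge 2$.

We extend the signature of Example~\ref{exm:score} by $d$ positive points on each side.
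This gives a signature~$\eps$ on~$[-d, 6+d]$ whose only negative points are~$1$ and~$3$.
Let~$W_0 \eqdef (0,6)$, and for~$j \in [d]$ let
\[
a_j \eqdef (-j, 1-j), \qquad U_j \eqdef (-j, 5+j), \qquad b_j \eqdef (5+j, 6+j), \qquad W_j \eqdef (-j, 6+j).
\]
The arc~$U_j$ is the juxtaposition of its head~$a_j$ and its tail~$W_{j-1}$.
The arc~$W_j$ is the juxtaposition of its head~$U_j$ and its tail~$b_j$.

\begin{definition}
\label{def:S}
Let~$S$ be the set of pairs~$(x,E)$, where~$x \in \Camb(\eps)$ is decorated by a subset~$E \subseteq [m]$, such that for all~$j \in [d]$:
\begin{enumerate}[(a)]
\item if~$a_j \in x$, then all proper heads of~$U_j$ belong to~$x$, and~$\lambda_j \in E$,
\item if~$b_j \notin x$, then all proper tails of~$W_j$ belong to~$x^\perp$, and~$\mu_j \notin E$.
\end{enumerate}
\end{definition}

As~$a_j$ and~$b_j$ are edges, each of these conditions is preserved by meets and joins.
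So~$S$ is a sublattice of~$\Camb(\eps) \times 2^{[m]}$, with bottom element~$\hat 0 = (\varnothing, \varnothing)$.
We mark it by the filter~$\{W_d \in x\}$ and the ideal~$\{W_d \in x^\perp\}$.
For~$j \in [d]$, we define two order-preserving functions on~$S$ by
\[
t_j \eqdef \begin{cases} 0 & \text{if } a_j \notin x, \\ 2 & \text{if } U_j \in x, \\ 1 & \text{otherwise,} \end{cases}
\qquad\text{and}\qquad
s_j \eqdef \begin{cases} 0 & \text{if } W_j \in x^\perp, \\ 2 & \text{if } b_j \in x, \\ 1 & \text{otherwise.} \end{cases}
\]
We also set~$s_0 \eqdef 0$ if~$W_0 \in x^\perp$, and~$s_0 \eqdef 2$ otherwise.

Finally, we define
\[
K \eqdef \big( (S^\lext)^\rext \big)^\lext \qquad\text{and}\qquad L \eqdef K^{(2)}.
\]
Set~$n \eqdef d+2$, and denote the three new coordinates of~$K$ by~$t_{n-1}$, $s_{n-1}$ and~$t_n$.
The marked ideal of~$K$ is~$I = \{s_{n-1} = 0, \, t_n \le 1\}$.
These three coordinates are subject to no analogue of Definition~\ref{def:S}, but they obey the same rules as the previous ones.

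\begin{lemma}
\label{lem:rules}
The functions~$s_0, t_1, s_1, \dots, s_{n-1}, t_n$ on~$K$ satisfy the following rules, where~$\xi, \eta \in K$ and~$j \ge 1$, and also~$j = 0$ in the second part of~(ii).
\begin{enumerate}[(i)]
\item $t_j = 1$ implies~$s_{j-1} = 0$, and~$s_j = 1$ implies~$t_j = 2$.
\item $t_j(\xi \meet \eta) = \min(t_j(\xi), t_j(\eta))$ and~$s_j(\xi \join \eta) = \max(s_j(\xi), s_j(\eta))$.
\item $t_j(\xi \join \eta) = \max(t_j(\xi), t_j(\eta))$, unless this maximum is~$1$ and~$s_{j-1}(\xi \join \eta) \ne 0$, in which case~$t_j(\xi \join \eta) = 2$.
\item $s_j(\xi \meet \eta) = \min(s_j(\xi), s_j(\eta))$, unless this minimum is~$1$ and~$t_j(\xi \meet \eta) \ne 2$, in which case~$s_j(\xi \meet \eta) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~$j > d$, these rules are those of the extensions.
Assume that~$j \le d$.
Rule~(ii) follows from the definitions and from Lemma~\ref{lem:perp}\,(ii).

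Suppose that~$t_j = 1$.
If a proper tail of~$U_j$ were in~$x$, then condition~(a) and juxtaposition would give~$U_j \in x$.
Hence~$U_j \in x^\perp$, and so~$W_{j-1} \in x^\perp$.
Suppose now that~$t_j = 0$.
Then no arc of~$x$ starts at~$-j$, so that~$U_j \in x^\perp$ if and only if~$W_{j-1} \in x^\perp$.
This proves the first part of~(i), and the equivalence
\begin{equation}
\label{eq:U}
U_j \in x^\perp \iff t_j \le 1 \text{ and } s_{j-1} = 0.
\end{equation}

Suppose that~$s_j = 1$.
If a proper head of~$W_j$ were in~$x^\perp$, then condition~(b) and juxtaposition would give~$W_j \in x^\perp$.
Hence~$W_j \in x$ by Lemma~\ref{lem:perp}\,(i), and so~$U_j \in x$.
Suppose now that~$s_j = 2$.
Then~$W_j \in x$ if and only if~$U_j \in x$.
This proves the second part of~(i), and the equivalence
\begin{equation}
\label{eq:W}
W_j \in x \iff s_j \ge 1 \text{ and } t_j = 2.
\end{equation}

Rule~(iii) is clear when the maximum is~$0$ or~$2$.
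Assume that it is~$1$.
If~$s_{j-1}(\xi \join \eta) \ne 0$, then~(i) forces~$t_j(\xi \join \eta) = 2$.
Otherwise, $\xi$ and~$\eta$ both satisfy the two sides of~\eqref{eq:U}.
So does~$\xi \join \eta$ by Lemma~\ref{lem:perp}\,(ii), and~$t_j(\xi \join \eta) = 1$.
Rule~(iv) follows in the same way from~\eqref{eq:W}.
\end{proof}

\subsection{Violation of the identity}

From now on, $P$, $Q$ and~\eqref{eq:identity} are taken with~$n = d+2$.

\begin{lemma}
\label{lem:values}
The variables of~$P$ and~$Q$ can be given values in~$K$ for which~$P \notin I$ and~$Q \in I$.
\end{lemma}

\begin{proof}
For~$j \in [d]$, let~$X_j$ be the set of heads of~$W_j$, let~$X_j^\circ \subseteq X_j$ be the set of proper heads of~$U_j$, and let~$B_j \eqdef \set{b_\ell}{\mu_\ell = \lambda_j}$.
The set~$B_j$ contains neither~$b_j$ nor~$b_{j-1}$.
Define
\[
\pi_j \eqdef \big( \langle X_j \cup B_j \rangle, \{\lambda_j\} \big)
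\qquad\text{and}\qquad
\alpha_j \eqdef \big( \langle X_j^\circ \cup B_j \cup \{b_j\} \rangle, \{\lambda_j\} \big).
\]

We check that these pairs belong to~$S$.
Let~$x$ be the first component of one of them.
The only edge~$a_\ell$ in~$x$ is~$a_j$, so condition~(a) holds.
If~$b_\ell \notin x$, then~$\mu_\ell \ne \lambda_j$ by definition of~$B_j$.
The arcs of~$X_j$ start at~$-j$, $1$ or~$3$, and no arc of~$x$ ends at one of these points.
Hence an arc of~$x$ either lies in~$X_j$ (resp.~in~$X_j^\circ$), or ends with an edge~$b_\ell \in x$.
Now a tail of~$W_\ell$ ends at~$1$, $3$ or~$6+\ell$, and does not start at~$1$ or~$3$.
If~$b_\ell \notin x$, such a tail can therefore lie in~$x$ only if it is the arc~$(-j, 6+\ell)$ and lies in~$X_j$.
This forces~$\ell = j$, so the tail is not proper, and condition~(b) holds.
The same description of~$x$ shows that~$U_j$ does not belong to the first component of~$\alpha_j$.

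For~$c \in [4]$, take the set~$y_c$ of Example~\ref{exm:score}, add the edges~$b_1, \dots, b_d$, close under juxtaposition, and decorate with~$\varnothing$.
This gives an element of~$S$, still denoted~$y_c$.

We regard all these elements of~$S$ as elements of~$K$ with~$t_{n-1} = s_{n-1} = t_n = 0$.
The remaining values are
\[
\pi_{n-1} \eqdef (\hat 0, 2, 1, 0), \qquad \alpha_{n-1} \eqdef (\hat 0, 1, 2, 0), \qquad \pi_n \eqdef (\hat 0, 0, 0, 2), \qquad \alpha_n \eqdef (\hat 0, 0, 0, 1).
\]
By construction, we have
\begin{align*}
& t_j(\alpha_j) = 1, \quad t_j(\pi_j) = 2 && \text{for } 1 \le j \le n, \\
& s_j(\alpha_j) = 2, \quad s_j(\pi_j) = 1, \quad t_{j+1}(\pi_j) = 0 && \text{for } 1 \le j \le n-1.
\end{align*}
Also~$t_1(\pi_0) = 0$, since~$t_1$ vanishes on all~$y_c$.
As~$P \le \pi_n$, the projection of~$P$ to~$S$ is~$\hat 0$.
Restricting to~$[0,6]$, we thus obtain~$s_0(p_0) \ne 0$ and~$s_0(q_0) = 0$ from Example~\ref{exm:score}.

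We now apply Lemma~\ref{lem:rules} inductively.
If~$s_{j-1}(p_{j-1}) \ne 0$, then~$t_j(\alpha_j \join p_{j-1}) = 2$.
Hence~$t_j(p_j) = 2$, and~$s_j(p_j) = 1$ when~$j < n$.
We conclude that~$t_n(P) = 2$, so~$P \notin I$.

Next, we claim that~$s_{j-1}(q_j) = 0$ and~$t_j(q_j) = 1$ for all~$j \in [n]$.
Let~$r \eqdef \pi_{j-1} \meet q_{j-1}$, so that~$t_j(r) = 0$.
We have~$s_{j-1}(r) = 0$.
For~$j = 1$, this holds because~$r \le q_0$.
For~$j \ge 2$, it follows from rule~(i), because~$s_{j-1}(r) \le 1$ and~$t_{j-1}(r) \le 1$ by induction.
Rule~(i) also gives~$s_{j-1}(\alpha_j) = 0$, and the claim for~$q_j = \alpha_j \join r$ follows from rules~(ii) and~(iii).
Thus~$q_n \in I$.
Since all~$y_c$ belong to the ideal~$I$, we get~$Q \in I$.
\end{proof}

\begin{proposition}
\label{prop:violation}
The lattice~$L$ violates the identity~\eqref{eq:identity}.
\end{proposition}

\begin{proof}
Write~$0$ for the bottom element of~$K$.
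The maps~$\xi \mapsto (\xi,0,0,0,0,0)$ and~$\xi \mapsto (0,\xi,0,0,0,0)$ are lattice morphisms from~$K$ to~$L$.
We apply them to the values of Lemma~\ref{lem:values} to get values for the variables of~$P',Q'$ and of~$P'',Q''$ respectively.
Set moreover
\[
u \eqdef (0,0,1,1,0,0), \qquad v \eqdef (0,0,1,0,0,0), \qquad w \eqdef (0,0,1,1,0,1).
\]
Since~$P \notin I$ and~$Q \in I$, we find
\[
\bar v = (Q,P,1,0,1,0), \qquad u \join P'' = (0,P,1,1,1,1), \qquad \bar v \join P' = (Q \join P,P,1,1,1,1).
\]
The left side of~\eqref{eq:identity} is therefore~$w$.
As~$\bar v \meet w = v \le u$, the right side is~$u \join Q'' = (0,Q,1,1,0,0)$, which is not above~$w$.
\end{proof}

\subsection{Sublattices with few generators}

The decorations~$E$ played no role in the violation above.
Their purpose is to make the next statement true.

\begin{proposition}
\label{prop:local}
Every sublattice of~$L$ generated by~$k$ elements embeds in the weak order of a symmetric group.
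\end{proposition}

\begin{proof}
Let~$H$ be such a sublattice.
Each generator has two components in~$K$, and hence carries two subsets of~$[m]$.
Since~$m > 2^{2k}$, there is~$j \in [d]$ such that each of these~$2k$ subsets contains both or neither of~$\lambda_j$ and~$\mu_j$.
The condition~$\lambda_j \in E \Leftrightarrow \mu_j \in E$ defines a sublattice~$K_j$ of~$K$.
So both components of every element of~$H$ belong to~$K_j$.

On~$K_j$, Definition~\ref{def:S} shows that~$a_j \in x$ implies~$b_j \in x$.
By Lemma~\ref{lem:rules}\,(i), $s_j = 1$ would imply~$a_j \in x$, and thus~$s_j = 2$.
Hence~$s_j$ only takes the values~$0$ and~$2$ on~$K_j$, and it is a lattice morphism there by Lemma~\ref{lem:rules}\,(ii) and~(iv).

Consider the two-element lattice~$\{0 < 2\}$, marked by the filter~$\{2\}$ and the ideal~$\{0\}$.
It is of Tamari type.
Let~$\Gamma$ be obtained from it by~$2(n-j)-1$ extensions, alternately left and right,  starting on the left.
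By Lemma~\ref{lem:rules}, the map
\[
\theta \eqdef (s_j, t_{j+1}, s_{j+1}, \dots, s_{n-1}, t_n) : K_j \longrightarrow \Gamma
\]
is a lattice morphism.
Moreover, $\xi \in I$ if and only if~$\theta(\xi)$ lies in the marked ideal of~$\Gamma$.
It follows that~$(\xi', \xi'', e, f, g, h) \mapsto (\theta(\xi'), \theta(\xi''), e, f, g, h)$ is a lattice morphism from~$H$ to~$\Gamma^{(2)}$.
Together with the two projections to~$S$, it embeds~$H$ in~$S \times S \times \Gamma^{(2)}$.

By Lemma~\ref{lem:Tamari}, $\Gamma^{(2)}$ embeds in a Tamari lattice.
The lattice~$S$ embeds in~$\Camb(\eps) \times 2^{[m]}$, which is a product of Cambrian lattices.
We conclude by Theorem~\ref{thm:SW}.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{All finite Coxeter groups}

Propositions~\ref{prop:typeD}, \ref{prop:violation} and~\ref{prop:local} already show that the identities of the symmetric groups have no finite basis.
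To include the exceptional groups, we use two standard consequences of B.~J\'onsson's lemma~\cite{Jonsson}:
\begin{itemize}
\item a subdirectly irreducible lattice in the join of two varieties belongs to one of them,
\item a subdirectly irreducible lattice in the variety generated by finitely many lattices with at most~$N$ elements has itself at most~$N$ elements.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$\mathcal{V}_1$ be the variety generated by the weak orders of types~$A$, $B$, $D$ and~$I_2$.
Let~$\mathcal{V}_2$ be generated by those of types~$E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and~$H_4$, and let~$N$ be the largest order of these six groups.
The weak order of a finite Coxeter group is the product of those of its irreducible components, so it belongs to~$\mathcal{V}_1 \join \mathcal{V}_2$.

We can assume that~$k \ge N$.
The lattice~$L$ of Section~\ref{sec:lattices} satisfies~(i) by Proposition~\ref{prop:local}.
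By Propositions~\ref{prop:typeD} and~\ref{prop:violation}, it does not belong to~$\mathcal{V}_1$, so it has a subdirectly irreducible quotient~$L' \notin \mathcal{V}_1$.
If~$L$ belonged to~$\mathcal{V}_1 \join \mathcal{V}_2$, then~$L'$ would belong to~$\mathcal{V}_2$ and have at most~$k$ elements.
It would then be a quotient of a sublattice of~$L$ generated by~$k$ elements, and~(i) would give~$L' \in \mathcal{V}_1$.
Hence~$L \notin \mathcal{V}_1 \join \mathcal{V}_2$, which proves~(ii).
\end{proof}

\subsection{Finite bases}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The weak orders of the class generate the same variety as those of their irreducible components.
Assume first that these components have bounded rank.
Apart from dihedral groups, there are only finitely many of them.
The weak order of any irreducible dihedral group is a subdirect product of pentagons, so it generates the same variety as the pentagon.
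Our variety is thus generated by a single finite lattice, and has a finite basis by~\cite{McKenzie}.

Assume now that the ranks are unbounded.
Then every symmetric group is a standard parabolic subgroup of a group of the class, and its weak order is an interval in the weak order of that group.
Fix~$k$, and let~$L$ be as in Theorem~\ref{thm:main}.
An identity of the class in at most~$k$ variables holds in every sublattice of~$L$ generated by~$k$ elements, and therefore holds in~$L$.
But~$L$ violates some identity of the class.
So the identities in at most~$k$ variables do not form a basis.
\end{proof}

\subsection{Sublattices of the weak order}

The last argument only uses that an identity passes to sublattices and can be checked on~$k$ elements at a time.
Both properties hold for any universal sentence in~$k$ variables.
For instance, they hold for quasi-identities, and for the sentence which excludes a given $k$-element lattice as a sublattice.
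This yields our final statement.

\begin{corollary}
Neither the quasi-identities nor the universal sentences valid in the weak orders of all symmetric groups have a basis in finitely many variables.
The finite lattices which embed in these weak orders are not characterized by a finite list of forbidden sublattices.
The same holds with all finite Coxeter groups in place of the symmetric groups.
\end{corollary}

\end{document}
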